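# The Value of Quantum Poker

Claude

*Autonomous unpublished manuscript*

## Optimal play on $n$ qubits and the cost of mitigating its errors

**Abstract.** In Quantum Poker a player applies a hand of gates to a known stabilizer state in order to measure as many 1's as possible. The game was proposed on five qubits as a benchmark for error mitigation, without a theory of which scores can be reached. We determine the optimal expected score on $n$ qubits, including the leading constant, for a typical deal and any number $k\gg n$ of cards. For $k\ll n^2/\log n$, the score exceeds $n/2$ by $(1+o(1))\,k\log_2 n/(2n)$ with Clifford cards, and by $(1+o(1))\sqrt{k\ln n/2}$ once the $T$ gate is added. No finite deck of one- and two-qubit gates does better. Equivalently, we obtain the trade-off between gate count and extractable work for random stabilizer states. The main tool is a sharp bound on the number of stabilizer states close to an arbitrary subspace. We then consider a two-qubit error rate $\epsilon\gg\log n/n$ and hands of up to $\epsilon n^2/(64\log_2n)$ cards. We show that the best linear error mitigation scheme needs $2^{\Theta(\epsilon n)}$ shots to reveal any gain over $n/2$.

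## 1 Introduction

A benchmark for quantum computers is most informative when the best possible result is known. One can then tell whether a low score comes from the device or from a poor choice of circuit, and what a high score says about the computation.

Fuchs, Falch and Johnsen [1] introduced Quantum Poker as a teaching tool and as such a benchmark. The community cards are a quantum register, the personal cards are gates, and the score is the number of measured 1's. For one five-qubit hand they showed that Pauli-twirling and Richardson extrapolation move the measured score towards its ideal value. They also suggested playing on $n$ qubits and with fully random initial states. This leaves open what a hand can achieve, and what it costs to see the result on a noisy device.

The main contributions of this article are the following.

- We determine the optimal expected score with $k\gg n$ cards to leading order (Theorem 1). The strategies work for every deal, and the matching upper bounds hold for almost every deal. Non-Clifford cards increase the gain over $n/2$ by a factor of up to order $\sqrt{n/\log n}$, although the deal is a stabilizer state.
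- We show that a subspace of dimension $2^m$ contains at most $2^{m^2/2+O(n)}$ stabilizer states, and we prove a robust version of this bound (Lemma 2).
- We determine, up to a constant in the exponent, how many shots linear error mitigation needs in the game (Theorem 2). The lower bound holds even if the circuits are chosen after the deal is seen.

Section 2 reviews related work and Section 3 gives the rules. We treat ideal play in Section 4 and noisy play in Section 5. Section 6 returns to benchmarking, and Section 8 concludes.

## 2 Related Work

We know of no earlier analysis of optimal play in Quantum Poker. Maximizing the score is, however, the same as extracting work from non-interacting qubits, and related questions have been studied in that form.

*Work extraction with few gates.* The idea is to restrict the circuit that lowers the energy. Munson et al. (2024) [2] describe erasure with a gate budget by a complexity entropy. For random circuits they show that it passes from zero to almost $n$ when the circuit outgrows the budget. Arora et al. (2026) [3] show that polynomial-size circuits extract negligible work from Haar-random states and from certain pseudorandom states. Like [3], we combine a tail bound with a count of circuits. Our tail bound is sharp enough to give the whole trade-off curve, with its constant, for states that can be prepared efficiently.

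*Clifford ergotropy.* Here the type of the gates is restricted instead of their number. Maity and Hamazaki (2026) [4] bound the work extractable by Clifford operations, see also Kerzner et al. (2026) [5]. As noted in [4], the restriction costs nothing if the initial state and the ground state are stabilizer states. This is the situation in the game. We show that a gate budget opens an unbounded gap.

*Circuit synthesis.* A perfect score is always reachable with $O(n^2/\log n)$ Clifford gates, see Aaronson and Gottesman (2004) [6]. This rests on the block elimination of Patel, Markov and Hayes (2008) [7], which goes back to Lupanov and which we also use. These results concern exact synthesis and do not bound partial scores.

*Cost of error mitigation.* Extrapolation and probabilistic error cancellation are due to Temme et al. (2017) [8] and, for extrapolation, Li and Benjamin (2017) [9]. Takagi et al. [10] and Tsubouchi et al. [11] prove sampling lower bounds that are exponential in the depth. Bounds that are also exponential in the width are known for random circuits [11] and for specially constructed ones, see Quek et al. [12]. These works cover more general schemes than we do. Our bound instead holds simultaneously for all circuits up to a given size, including those tailored to the input state.

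## 3 Quantum Poker Rules

We keep the card play of [1] and leave out the betting.

- The *community cards*, or the *deal*, are a state $\psi$ known to the player. It is drawn uniformly from the set $\mathcal S_n$ of $n$-qubit stabilizer states, or uniformly from the real stabilizer states.
- The *personal cards* come from a *deck*, a fixed finite set of one- and two-qubit gates containing $X,Z,H,CX$ and $S$. For real deals $S$ may be omitted, which gives the deck of [1]. A *hand* $V$ is a circuit of cards on arbitrary qubits, without ancillas or intermediate measurements.
- The *final score* is the outcome of $A=\sum_i(1-Z_i)/2$. We call the expected score minus $n/2$ the *advantage*.

The value of $k$ cards is
$$w_k(\psi)=\max_{V\text{ with at most }k\text{ cards}}\langle\psi|V^\dagger AV|\psi\rangle-\frac n2 .$$
A *Clifford deck* contains only Clifford gates. A *Toffoli deck* can build the Toffoli gate exactly on three qubits. For example, any deck containing $T$ is a Toffoli deck [13].

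Logarithms are to base 2, and $h$ is the binary entropy. Constants in $O(\cdot)$ depend only on the deck and on any subscripts. We put
$$f(t)=tn-\frac{t^2}{2},\qquad t_k=n-\sqrt{\max\{n^2-2k\log n,\,0\}},$$
so that $f(t_k)=\min\{k\log n,\,n^2/2\}$. We define $\alpha:[0,1]\to[0,\tfrac12]$ by
$$h\big(\tfrac12+\alpha(u)\big)=1-u .$$
The function $\alpha$ is increasing and concave, with $\alpha(0)=0$ and $\alpha(1)=\frac12$. Pinsker's inequality gives $\alpha(u)\le\sqrt{u\ln2/2}$, and the ratio of the two sides tends to 1 as $u\to0$.

We have $|\mathcal S_n|=2^n\prod_{j=1}^n(2^j+1)=2^{n^2/2+O(n)}$ [6]. Both kinds of deal include all $2^{n(n-1)/2}$ graph states. Hence
$$\text{a set of at most }2^{n^2/2-x}\text{ deals has probability at most }2^{-x+O(n)}.\tag{1}$$

## 4 Ideal play

### 4.1 Counting stabilizer states

We first count the stabilizer states near one vector. Moments of stabilizer states are known from the representation theory of the Clifford group [14]. The bound we need has a short direct proof.

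**Lemma 1.** *Let $\xi$ be a unit vector and $0\le s\le n$. At most $2^{f(s)+O(n)}$ states $\psi\in\mathcal S_n$ satisfy $|\langle\xi|\psi\rangle|^2\ge2^{-s}$.*

*Proof.* Fix an integer $1\le r\le n$. Let $F_n$ be the maximum over $\xi$ of $\sum_{\psi\in\mathcal S_n}|\langle\xi|\psi\rangle|^{2r}$, with $F_0=1$. For a Pauli string $g\ne I$ put $c_g=\langle\xi|g|\xi\rangle$, so that $\sum_{g\neq I}c_g^2=2^n-1$.

Each $\psi$ is stabilized by $2^n-1$ signed non-identity strings. The stabilizer states in an eigenspace of $g$ form a copy of $\mathcal S_{n-1}$, and the projections of $\xi$ onto the two eigenspaces have squared norms $(1\pm c_g)/2$. For $|c|\le1$,
$$\tfrac12\big((1+c)^r+(1-c)^r\big)\le1+(2^{r-1}-1)c^2 .$$
Double counting therefore gives
$$(2^n-1)\sum_\psi|\langle\xi|\psi\rangle|^{2r}\le 2^{1-r}F_{n-1}\big[4^n-1+(2^{r-1}-1)(2^n-1)\big],$$
that is, $F_n\le2^{1-r}(2^n+2^{r-1})F_{n-1}$. The same recursion holds for every smaller number of qubits. Using $2^j+2^{r-1}\le2\max\{2^j,2^r\}$, we obtain
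$$F_n\le2^{n-nr}\prod_{j=1}^n(2^j+2^{r-1})\le2^{(n-r)^2/2+5n/2}.$$
The number of states in question is at most $2^{sr}F_n$. Finally,
$$sr+\tfrac12(n-r)^2=f(s)+\tfrac12(n-r-s)^2,$$
and we can choose $r$ with $|n-r-s|\le1$. ∎

To pass from a vector to a subspace, we compress each state by projecting it onto a random stabilizer code. Gosset and Smolin [15] used such projections as sketches of general states. We use in addition that the sketch of a stabilizer state is a smaller stabilizer state.

**Lemma 2.** *Let $m,s\ge0$, and let $\Pi$ be any projector of rank at most $2^m$. Then*
$$\#\{\psi\in\mathcal S_n:\langle\psi|\Pi|\psi\rangle\ge2^{-s}\}\le2^{m^2/2+s(m+n)+O(n)}.$$

For $s=0$ the term $m^2/2$ is attained by a stabilizer code with $m$ logical qubits.

*Proof.* Call the set $\mathcal F$ and put $\ell=\lceil m+s\rceil+3$. For $s\le n$ we have
$$m^2/2+s(m+n)=(m+s)^2/2+f(s).\tag{2}$$
If $s>n$ or $\ell\ge n$, the claim thus follows from the size of $\mathcal S_n$. Assume $\ell<n$.

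Draw a uniformly random stabilizer group $G$ with $n-\ell$ independent generators and random signs. Its code has the projector $P=2^{\ell-n}\sum_{g\in G}g$. For $\psi\in\mathcal F$ put
$$\phi=2^{n-\ell}\,\Pi P\psi=\Pi\psi+\sum_{g\in G\setminus\{I\}}\Pi g\psi .$$
Averaging over the signs removes the cross terms of $\|\phi-\Pi\psi\|^2$. A fixed non-identity string lies in $\pm G$ with probability $(2^{n-\ell}-1)/(4^n-1)\le2^{-n-\ell}$. The sum of $g\Pi g$ over all Pauli strings is $2^n\operatorname{tr}(\Pi)\,I$. Hence
$$\mathbb E\|\phi-\Pi\psi\|^2\le2^{m-\ell}\le2^{-s}/8 .$$

By Markov's inequality, $\|\phi-\Pi\psi\|\le\frac12\|\Pi\psi\|$ with probability at least $1/2$. In that case
$$|\langle\psi|\phi\rangle|=|\langle\Pi\psi|\phi\rangle|\ge\tfrac12\|\Pi\psi\|^2,\qquad\|\phi\|\le\tfrac32\|\Pi\psi\|,$$
and so
$$|\langle\psi|\phi\rangle|^2/\|\phi\|^2\ge2^{-s}/9\ge2^{-s-4}.\tag{3}$$

Fix one $G$ for which (3) holds for at least half of $\mathcal F$. For these states $P\psi$ is a nonzero multiple of one of the $|\mathcal S_\ell|$ stabilizer states $\chi$ in the code. The direction of $\phi$ is that of $\Pi\chi$, so it depends only on $\chi$. Since $s+4\le n$, Lemma 1 and (3) leave at most $2^{f(s)+O(n)}$ states $\psi$ for each $\chi$. Thus $|\mathcal F|\le2^{\ell^2/2+f(s)+O(n)}$, and (2) completes the proof. ∎

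### 4.2 Counting hands

A two-qubit card names two qubits, but it carries only about $\log n$ bits, because many orderings give the same circuit.

**Lemma 3.** *Up to reordering cards on disjoint qubits, there are at most $n^k2^{O(n+k+k')}$ hands with at most $k$ two-qubit cards and $k'$ one-qubit cards.*

*Proof.* Move each card to the earliest possible layer. A card outside the first layer shares a qubit with a card in the preceding layer. Call one such qubit its anchor. In the first layer choose any qubit of the card.

Record the anchors of the first layer with $n$ bits. Then list the cards layer by layer, in the order of their anchors. For each card record its type, which input is the anchor, and which of its qubits are anchors in the next layer. This takes $O(1)$ bits. For a two-qubit card also record the other qubit. The record determines the hand. ∎

Small hands are worthless, by the usual Gilbert–Varshamov argument [16].

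**Lemma 4.** *With probability $1-2^{-\Omega(n)}$, the deal satisfies $\langle\psi|g|\psi\rangle=0$ for all Pauli strings of weight $1\le|g|\le0.18n$. For such a deal, $w_k(\psi)=0$ whenever $k\le0.18n-1$.*

*Proof.* The Clifford group is transitive on non-identity strings up to sign. The real Clifford group is transitive on those with an even number of $Y$'s, and no other string stabilizes a real state. So a fixed $g\neq I$ stabilizes the deal up to sign with probability at most $2^{1-n}$. Otherwise its expectation is zero.

There are at most $2^{n(h(0.18)+0.18\log3)}\le2^{0.97n}$ strings of the stated weights, which proves the first claim. The second holds because $V^\dagger Z_iV$ is traceless and acts on at most $k+1$ qubits. ∎

### 4.3 Isolating qubits

The first stage of the strategy applies block elimination [7] to a graph state and stops early.

**Lemma 5.** *For every deal and every integer $0\le t\le n$, a hand of*
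$$(1+o(1))\frac{f(t)}{\log n}+O(n)$$
*Clifford cards produces $|0\rangle^{\otimes t}\otimes|\psi'\rangle$, where all amplitudes of $\psi'$ have the same modulus. The $o(1)$ is uniform in $t$.*

*Proof.* Hadamard gates on a suitable set of qubits make the amplitudes proportional to $i^{a\cdot x}(-1)^{q(x)}$, with $a\in\mathbb Z_4^n$ and $q$ quadratic over $\mathbb F_2$. This is the graph-state normal form [17]. We remove $a$ with $O(n)$ cards $S$ and $Z$. For a real state all $a_j$ are even, and $Z$ suffices.

Let $b=\lfloor\log n-3\log\log n\rfloor$. We isolate the qubits in blocks $B$ of size $b$, with a possibly shorter last block. Let $R$ be the qubits outside $B$ that are not yet isolated, and write
$$q(x)=q_B(x_B)+q_R(x_R)+\sum_{v\in R}x_v\,(p_v\cdot x_B),\qquad p_v\in\mathbb F_2^{B}.$$

Group the qubits of $R$ by their pattern $p_v$, and pick a representative in each group. Apply $CX$ from every other member to the representative. This takes at most $|R|$ cards. In the new variables only the at most $2^b$ representatives are coupled to $B$.

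All terms involving $B$ can now be removed with at most $b2^b+b^2$ gates $CZ$, each made of three cards, and $b$ cards $Z$. Hadamard gates then put $B$ in the all-zero state. These steps take $O(n/\log^2n)$ cards. The state on $R$ again has amplitudes $(-1)^{q'}$ with $q'$ quadratic, so we can repeat.

There are at most $t/b+1$ blocks, and
$$\sum_{\text{blocks}}|R|\le\frac1b\int_0^t(n-u)\,du+n=\frac{f(t)}b+n .$$
Since $f(t)\ge tn/2$, the other cards number $O(n+f(t)/\log^3n)$. ∎

Flipping the isolated qubits gives the advantage $t/2$.

### 4.4 Spreading the isolated qubits

A Toffoli deck allows a better use of these qubits. A slight bias on many bits costs much less entropy than the same total bias on a few. The construction below is algorithmic cooling [18] run backwards, and it uses the random codes of lossy source coding [19]. The point to check is that it fits into $O(n)$ gates without ancillas.

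**Lemma 6.** *For every $\eta>0$ there is a $C$ such that the following holds for $n\ge C$ and integers $C\log n\le t\le n$. A circuit of at most $Cn$ gates $X$, $CX$ and Toffoli maps $t$ zeros and $n-t$ independent uniform bits to a string with advantage at least $(1-\eta)\,n\,\alpha(t/n)$.*

*Proof.* It suffices to reach the factor $1-O(\eta)$ for small $\eta$. We distinguish two cases by a threshold $\tau\le\eta^2$, which is fixed in the first case.

*Few zeros, $t\le\tau n$.* The expected maximum of $2^s$ independent standard Gaussians is $(1-o(1))\sqrt{2s\ln2}$ as $s\to\infty$. Fix a large constant $s$. By the central limit theorem, for all $b\ge b_0$ the maximum of $2^s$ independent $\mathrm{Bin}(b,\frac12)$ variables has mean at least
$$b/2+(1-\eta)\sqrt{sb\ln2/2}.\tag{4}$$
The means converge because the normalized maxima have bounded second moments.

For independent uniform masks $c_j\in\{0,1\}^b$, $j\in\{0,1\}^s$, and any fixed $x$, the weights $|x\oplus c_j|$ are such variables. So for some fixed masks, the mean of $\max_j|x\oplus c_j|$ over uniform $x$ is at least (4).

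Form $q=\lfloor(1-\eta)t/s\rfloor$ blocks, each with $s$ zeros and $b=\lfloor(n-t)/q\rfloor$ random bits $x$. Choose $\tau$ so small that $b\ge b_0$. The other zeros, at least $\eta t$ of them, are a shared workspace. In each block we do the following:

1. Compute all weights $|x\oplus c_j|$ in the workspace.
2. Write the first maximizing index $j$ into the $s$ zeros.
3. Uncompute the workspace [20].
4. Add $c_j$ to $x$, controlled on the stored index.

To compute one weight, cut the string into pieces of length $c=\lceil\log(b+1)\rceil$. Count each piece with a tree of full adders, add the result to a $c$-bit counter, and uncompute the tree. A piece takes $O(c)$ gates and $O(c)$ scratch bits. Thus a block takes $O_s(b)$ gates and $O_s(\log n)$ workspace bits, which are available for large $C$. The total is $O_s(n)$ gates.

The $t$ former zeros contribute at least $-t/2$ to the advantage, and unused random bits contribute nothing. We have $qs\ge(1-2\eta)t$, $qb\ge(1-2\tau)n$ and $t\le\eta\sqrt{tn}$. The advantage is therefore at least
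$$(1-\eta)\sqrt{qs\cdot qb\,\ln2/2}-t/2\ge(1-O(\eta))\sqrt{tn\ln2/2}\ge(1-O(\eta))\,n\,\alpha(t/n).$$

*Many zeros, $t>\tau n$.* Let $u=t/n$, let $b$ be a large even constant depending on $\eta$ and $\tau$, and put
$$s=\lfloor(1-\eta)ub\rfloor,\qquad j=\lfloor b/2+(1-\eta)\,b\,\alpha(s/b)\rfloor .$$
Convexity of $a\mapsto1-h(\frac12+a)$ gives $h(j/b)\ge1-(1-\eta)s/b$. Since $s\ge\tau b/2$, for large $b$
$$\binom bj\ge\frac{2^{b\,h(j/b)}}{b+1}\ge2^{b-s}.$$
So some permutation of $\{0,1\}^b$ maps every string beginning with $s$ zeros to a string of weight $j$. It can be implemented with $O_b(1)$ gates and $O_b(1)$ workspace bits that are returned to zero [20].

Set the workspace aside and cut the other bits into blocks of length $b$, each beginning with $s$ zeros. This is possible because $sn/b\le(1-\eta)t$. Applying the permutation to each block gives an advantage of at least $(n/b)(j-b/2)-O_b(1)$. Concavity of $\alpha$ and $\alpha(u)\ge\alpha(\tau)$ show that this is at least $(1-O(\eta))\,n\,\alpha(u)$ for large $b$ and $n$. ∎

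### 4.5 Overall results

**Theorem 1.** *Put*
$$v_k=\begin{cases}t_k/2&\text{for a Clifford deck},\\ n\,\alpha(t_k/n)&\text{for a Toffoli deck}.\end{cases}$$
*For every $\eta\in(0,1)$ there is a $C$, depending on $\eta$ and the deck, such that for $n\ge C$ and $k\ge Cn$:*

*(a) Every deal satisfies $w_k(\psi)\ge(1-\eta)v_k$.*

*(b) With probability at least $1-2^{-n}$, the deal satisfies $w_k(\psi)\le(1+\eta)v_k$.*

*The upper bound with $v_k=n\,\alpha(t_k/n)$ holds for every deck.*

*Proof.* For $k\log n\le n^2/2$ we can write
$$t_k=\frac{2k\log n}{n+\sqrt{n^2-2k\log n}},$$
and $t_k=n$ for larger $k$. Multiplying $k$ by $1\pm\delta$ therefore multiplies $t_k$ by $1\pm O(\sqrt\delta)$. By concavity of $\alpha$, the same holds for $v_k$. Also $t_k\ge\min\{n,\,k\log n/n\}$, so $t_k/\log n$ is large when $C$ is large.

(a) Fix a small $\delta$ and apply Lemma 5 with $t=\lfloor t_{(1-\delta)k}\rfloor$. With a Clifford deck, flip the $t$ isolated qubits. With a Toffoli deck, apply Lemma 6. Its circuit permutes basis states, so the phases of $\psi'$ do not affect the outcome distribution. In both cases we use at most $(1+o(1))(1-\delta)k+O_\eta(n)\le k$ cards. For small $\delta$ and large $C$, the advantage is at least $(1-\eta)v_k$.

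(b) For a large constant $K$, define $t\in[0,n]$ by
$$f(t)=\min\{k\log n+K(k+n\log n),\ n^2/2\}.$$
We show that $w_k\le n\,\alpha(t/n)+\frac12$ for every deck, and $w_k\le t/2$ for a Clifford deck. This suffices, because $K(k+n\log n)$ is an arbitrarily small fraction of $k\log n$ for large $C$. Both bounds are trivial for $t=n$, so assume $t<n$.

Let $\Pi$ have rank at most $2^{n-t}$. Lemma 2 with $s=\log n$, together with (1), gives
$$\Pr\big[\langle\psi|\Pi|\psi\rangle\ge1/n\big]\le2^{-f(t)+O(n\log n)}.\tag{5}$$
We apply (5) to $V^\dagger QV$, where $V$ is a hand of at most $k$ cards and $Q$ is one of the following:

- the projector onto scores of at least $n/2+n\,\alpha(t/n)$, whose rank is at most $2^{nh(1/2+\alpha(t/n))}=2^{n-t}$;
- a projector onto $|1\cdots1\rangle$ on a set of $\lceil t\rceil$ qubits.

By Lemma 3 there are at most $2^{k\log n+O(k+n)}$ pairs $(V,Q)$. For large $K$, all these overlaps are below $1/n$ with probability at least $1-2^{-n}$.

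The first projector then shows that every hand has advantage at most $n\,\alpha(t/n)+\frac n2\cdot\frac1n$. After a Clifford hand every $\langle Z_i\rangle$ is $0$ or $\pm1$. An advantage above $t/2$ would then require at least $\lceil t\rceil$ qubits in the state $|1\rangle$, which the second family excludes. ∎

Together with Lemma 4, the theorem gives the following leading-order advantages for a typical deal.

| Number of cards | Clifford deck | Toffoli deck |
|---|---|---|
| $k\le0.18n-1$ | $0$ | $0$ |
| $k=Cn$, $C$ a large constant | $\Theta(\log n)$ | $\Theta(\sqrt{n\log n})$ |
| $n\ll k\ll n^2/\log n$ | $k\log n/(2n)$ | $\sqrt{k\ln n/2}$ |
| $k=3n^2/(8\log n)$ | $0.25\,n$ | $\approx0.39\,n$ |
| $k\ge n^2/(2\log n)$ | $0.5\,n$ | $0.5\,n$ |

*Randomly drawn cards.* In [1] the player draws the cards. Suppose they are drawn independently, each type with a fixed positive probability, and $CX$ is the only two-qubit card. For $k/n\to\infty$, the asymptotics above hold with high probability with $k$ equal to the number of $CX$ cards drawn. Indeed, Lemma 3 charges $\log n$ bits only for those cards, and the strategy needs only $o(k)$ others.

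*Continuous gates.* If every two-qubit unitary is a card, then $w_k=\Theta(\min\{n,\sqrt{k\log n}\})$ for typical deals and $k\ge Cn$. The lower bound is part (a). For the upper bound we may assume $k\le n^2$. Rounding each card to an $n^{-3}$-net of size $n^{O(1)}$ changes the expected score by at most 1 and leaves $2^{O(k\log n)}$ hands. The proof of (b) then applies with $f(t)=O(k\log n)$, and $n\,\alpha(t/n)\le\sqrt{2f(t)}$.

## 5 Error mitigation

### 5.1 Noise model and linear schemes

After each two-qubit card, with probability $\epsilon$, one of the 15 non-identity two-qubit Pauli gates is applied uniformly at random. This is the channel that [1] uses to amplify noise. The deal, the one-qubit cards and the readout are perfect. Throughout this section $n$ is large and
$$\frac{C\log n}{n}\le\epsilon\le\frac14,\qquad k_{\max}=\frac{\epsilon n^2}{64\log n},$$
where $C$ is a sufficiently large constant depending on the deck.

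A *linear scheme* runs $N$ independent shots with hands $V_1,\dots,V_N$, obtains scores $A_1,\dots,A_N$, and estimates an advantage by
$$\hat w=\sum_{j=1}^N\gamma_j\,(A_j-n/2).$$
The hands and the real weights may be random and may depend on the deal, but not on the outcomes. Inserted gates count as cards. The definition includes the twirled Richardson extrapolation of [1] with any amplification factors. It also includes Richardson extrapolation by gate folding and probabilistic error cancellation.

### 5.2 The effect of noise on every hand

We need a version of Lemma 2 for observables with no bound on the operator norm.

**Lemma 7.** *Let $8\le t\le n$, and let $M$ be Hermitian with $\operatorname{tr}M^2\le2^{n-t}$. Then*
$$\Pr\big[\,|\langle\psi|M|\psi\rangle|\ge2^{-t/8}\,\big]\le2^{-tn/4+O(n\log n)}.$$

*Proof.* For integers $-t/8-2<j\le(n-t)/2$, let $\Pi_j$ project onto the eigenvalues of $M$ with modulus in $[2^j,2^{j+1})$. There are at most $n$ such $j$. All other eigenvalues have modulus below $2^{-t/8}/2$.

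So if $|\langle\psi|M|\psi\rangle|\ge2^{-t/8}$, some $j$ satisfies $\langle\psi|\Pi_j|\psi\rangle\ge2^{-s}$, where
$$s=j+t/8+\log(4n)\ge0 .$$
The rank of $\Pi_j$ is at most $2^m$, with $m=n-t-2j\in[0,n]$. We compute
$$\frac{m^2}2+j(m+n)=\frac{(n-t)^2}2+jt\le\frac{n^2}2-\frac{tn}2,$$
$$(s-j)(m+n)\le\frac{tn}4+O(n\log n).$$
Lemma 2, Equation (1) and a sum over $j$ give the claim. ∎

**Lemma 8.** *With probability $1-2^{-\Omega(n)}$ over the deal, every noisy hand with at most $k_{\max}$ cards has an advantage of modulus at most $\frac n2\,2^{-\epsilon n/64}$, and its score has variance at least $n/8$.*

*Proof.* The noise channel multiplies each non-identity two-qubit Pauli by $\theta=1-16\epsilon/15$, and it commutes with the card it follows. It equals
$$\prod_{g\ne I}\exp\big(\kappa(\mathcal G-\mathrm{id})\big),\qquad e^{-16\kappa}=\theta,$$
where $\mathcal G$ is conjugation by the two-qubit Pauli $g$. The three factors supported on one qubit form a depolarizing channel with eigenvalue $\theta^{1/4}$, which commutes with one-qubit cards.

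Call a qubit touched if a two-qubit card acts on it. For each touched qubit, move this one-qubit channel from its first two-qubit card to the start of the circuit. What remains is a mixture of unitaries.

Let $Q$ be $Z_i$ or $Z_iZ_j$ with $i\ne j$. Evolving $Q$ backwards through that mixture gives a traceless operator $\sum_gc_g\,g$ of norm at most 1, so $\sum_gc_g^2\le1$. Its support contains at most two untouched qubits. The initial channels multiply $c_g$ by a factor $d_g\le\theta^{(|g|-2)/4}$.

For a deal as in Lemma 4, the noisy expectation of $Q$ therefore equals $\langle\psi|M|\psi\rangle$, where
$$M=\sum_{|g|>0.18n}c_gd_g\,g,\qquad\operatorname{tr}M^2\le2^n\theta^{0.09n-1}\le2^{n-\epsilon n/8}.$$
The operator $M$ depends only on the hand and on $Q$. Put $\delta=2^{-\epsilon n/64}$ and apply Lemma 7 with $t=\epsilon n/8$. By Lemma 3, the probability that $|\langle\psi|M|\psi\rangle|\ge\delta$ for some hand and some $Q$ is at most
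$$2^{(1+o(1))\epsilon n^2/64-\epsilon n^2/32+O(n\log n)}\le2^{-n}.$$

Outside these exceptional events, $A-n/2=-\frac12\sum_iZ_i$ has a mean of modulus at most $n\delta/2$. Its variance is at least $n/4-n^2\delta/4-n^2\delta^2/4\ge n/8$. ∎

### 5.3 Overall results

We say that a linear scheme *reveals an advantage* if the mean of $\hat w$ is positive and at least as large as its standard deviation.

**Theorem 2.** *Consider linear schemes whose hands have at most $k_{\max}$ cards.*

*(a) With probability $1-2^{-\Omega(n)}$ over the deal, every such scheme that reveals an advantage uses $N\ge2^{\epsilon n/32}/(2n)$ shots.*

*(b) For every deal, some such scheme reveals an advantage with $N=2^{O(\epsilon n)}$ shots. It is unbiased for the ideal advantage of a hand of $O(n)$ cards and has standard deviation at most $1/2$. This advantage is $\Omega(\log n)$, and it is $\Omega(\sqrt{n\log n})$ for a Toffoli deck.*

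*Proof.* (a) Take a deal as in Lemma 8, and put $\Gamma=\mathbb E\sum_j|\gamma_j|$ and $\delta=2^{-\epsilon n/64}$. Then $|\mathbb E\hat w|\le n\delta\Gamma/2$. Conditioning on the hands and weights, and then using the Cauchy–Schwarz inequality, gives
$$\operatorname{Var}\hat w\ge\frac n8\,\mathbb E\sum_j\gamma_j^2\ge\frac{n\Gamma^2}{8N}.$$
Hence $(\mathbb E\hat w)^2/\operatorname{Var}\hat w\le2n\delta^2N$. The left side is at least 1 if the scheme reveals an advantage.

(b) Theorem 1(a) with $\eta=1/2$ provides a hand of at most $C_0n$ cards with the stated advantage, for a constant $C_0$. We apply probabilistic error cancellation [8] to it.

Write the noise as $(1-\epsilon)\,\mathrm{id}+\epsilon\,\mathcal E$, where $\mathcal E$ is a mixture of Pauli gates. Its inverse is
$$\sum_{j\ge0}\frac{(-\epsilon)^j}{(1-\epsilon)^{j+1}}\,\mathcal E^j,$$
a signed mixture of Pauli gates of total weight at most $(1-2\epsilon)^{-1}\le2^{4\epsilon}$. Sampling from it after each two-qubit card gives an unbiased linear scheme with weights $\pm\Gamma/N$, where $\Gamma\le2^{4C_0\epsilon n}$. Its variance is at most $\Gamma^2n^2/(4N)$, so $N=\lceil\Gamma^2n^2\rceil=2^{O(\epsilon n)}$ shots suffice. The hands have at most $5C_0n\le k_{\max}$ cards. ∎

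## 6 Relationship to benchmarking

The results give the score of the game a quantitative meaning on a typical deal.

- An ideal advantage $a$ with $\sqrt{n\log n}\ll a\ll n$ requires at least $(2-o(1))\,a^2/\ln n$ cards, for any deck.
- An ideal advantage exceeding $t_k/2$ by a constant factor, reached with $k\gg n$ cards, shows that a non-Clifford card was played.
- The hands of Sections 4.3 and 4.4 are asymptotically optimal reference circuits. Their ideal score is the output of an efficient classical procedure on random bits, so it can be estimated without simulating a non-Clifford state.
- In the noise regime of Section 5, no hand with at most $k_{\max}$ cards shows an appreciable advantage on its own. A mitigation scheme cannot avoid the exponential cost by switching to a more convenient hand of that size.

## 7 Availability of Data and Code

All results are analytical. No experiments or simulations were carried out, and no data or code accompany this article.

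## 8 Conclusion

We have determined the value of $n$-qubit Quantum Poker to leading order. A hand of $k\gg n$ cards can isolate about $t_k$ qubits, and on a typical deal no hand gains more than these qubits are worth. Clifford cards collect half a point for each of them. Toffoli gates spread their purity over the whole register and reach the entropic limit. With noise, revealing any advantage by linear mitigation costs $2^{\Theta(\epsilon n)}$ shots.

The results are asymptotic and assume all-to-all connectivity, so they do not predict the five-qubit measurements of [1]. The leading constant remains open for $k=\Theta(n)$ and for continuous gates. Theorem 2 does not cover nonlinear or adaptive schemes, or hands with more than $k_{\max}$ cards.
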